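\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wf}{wf}
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{quest}{Question}[section]

\title[Closed med families for analytic ideals]{Closed maximal eventually different families for analytic ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that for every analytic ideal $\J$ on $\omega$ there is a closed subset of $\omega^\omega$ that is maximal eventually different modulo $\J$. Such families were previously known for special classes of Borel ideals. The proof bounds the coanalytic rank of certain generic sets and then stores witnesses inside the members of the family. We also observe that the conclusion fails for the dual ideal of a Ramsey ultrafilter.
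\end{abstract}
\maketitle

\section{Introduction}

Maximal combinatorial families of reals are usually hard to define. There are no analytic infinite mad families \cite{Mathias} and no analytic maximal independent families \cite{Miller}. Eventually different families are an exception. Horowitz and Shelah \cite{HS} found a maximal one that is Borel, and Schrittesser \cite{Schrittesser} found one that is closed. This paper is about the same problem modulo an ideal.

Our ideals are proper ideals on $\omega$ that contain the finite sets. A set is \emph{positive} if it is not in the ideal $\J$ under discussion. For $f,g\in\omega^\omega$ let $[f=g]=\{n : f(n)=g(n)\}$. A family $\E\subseteq\omega^\omega$ is \emph{$\J$-eventually different} if $[f=g]\in\J$ for all distinct $f,g\in\E$. It is \emph{$\J$-med} if in addition, for every $f\in\omega^\omega$, there is $g\in\E$ with $[f=g]\notin\J$.

He, Luo, Schrittesser and Zhang \cite{HLSZ} obtained closed $\J$-med families for the ideals they call uniformly weak Ramsey. These include the $F_\sigma$ ideals and the Fubini powers $\Fin^\alpha$. Recently He, Zhuang and Zhou \cite{HZZ} added the $\mathbf\Sigma^0_3$ ideals and the weakly Farah ideals. As far as we know, it has remained open whether every Borel ideal has a closed, or even a Borel, $\J$-med family. In Section~\ref{sec:closed} we settle this in a stronger form:

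\begin{thm}\label{thm:main}
For every analytic ideal $\J$ there is a closed $\J$-med family.
\end{thm}

The Horowitz--Shelah construction starts from a tree-like eventually different family. A function $f$ that meets no member on a positive set is then copied into one of the members on a suitable set of coordinates. For analytic $\J$, the hypothesis on $f$ is a $\mathbf\Pi^1_2$ statement, and the difficulty is to replace it by something simpler.

To isolate this step, call an injection $\ell$ from a subset of $\omega$ into $2^{<\omega}$ a \emph{labelling}. For $x\in2^\omega$ put $\ell_x=\{n\in\dom\ell : \ell(n)\subseteq x\}$. A set $y\subseteq\dom\ell$ is \emph{safe} for $\ell$ if $y\cap\ell_x\in\J$ for every $x\in 2^\omega$. In Section~\ref{sec:select} we prove:

\begin{thm}\label{thm:select}
Let $\J$ be an analytic ideal. There is an analytic set $S$ of pairs $(\ell,y)$ whose section $S_\ell$ has the following properties for every labelling $\ell$.
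\begin{enumerate}
\item Every $y\in S_\ell$ is safe for $\ell$.
\item If $y,y'\in S_\ell$ are distinct, then $y\cap y'\in\J$.
\item If $\dom\ell$ is positive and safe for $\ell$, then some $y\in S_\ell$ is positive.
\end{enumerate}
\end{thm}

Two steps of our proof have parallels in Schilhan's work on ultrafilter bases \cite{Schilhan}. He excludes coanalytic bases for Ramsey ultrafilters by bounding the coanalytic rank of generic sets. We bound the rank of a generic set in the coanalytic collection of positive sets, and this leads to Theorem~\ref{thm:select}. Building on Miller's coding technique \cite{Miller}, he also removes a real quantifier by storing witnesses in modifications that keep a set large, without having to select a unique witness. A similar device lets us pass from the analytic set $S$ to a closed family.

Section~\ref{sec:tools} collects the effective descriptive set theory that we need and Section~\ref{sec:generic} introduces the generic sets. In Section~\ref{sec:ramsey} we show that some hypothesis on the ideal is necessary:

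\begin{thm}\label{thm:ramsey}
If $\J$ is dual to a Ramsey ultrafilter, then no $\J$-med family is analytic.
\end{thm}

Since $L$ has a $\Delta^1_2$ Ramsey ultrafilter, Theorem~\ref{thm:main} cannot be extended to $\Delta^1_2$ ideals in ZFC.

\section{Tools from effective descriptive set theory}\label{sec:tools}

Until the end of Section~\ref{sec:closed} we fix an analytic ideal $\J$ and a continuous map $\varphi\colon\omega^\omega\to\mathcal P(\omega)$ with range $\J$. For $s\in\omega^{<\omega}$ let $C_s$ consist of all $y\subseteq\omega$ such that each finite subset of $y$ is contained in $\varphi(w)$ for some $w\supseteq s$. The sets $C_s$ are closed under subsets and increasing unions, they shrink as $s$ is extended, and $C_\emptyset=\mathcal P(\omega)$. Hence
$$T(y)=\{s\in\omega^{<\omega} : y\in C_s\}$$
is a nonempty tree. By continuity, $w$ is a branch of $T(y)$ iff $y\subseteq\varphi(w)$. So $y$ is positive iff $T(y)$ is well-founded.

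Fix a real $r$ that records which finite sets belong to which $C_s$. Then $T(y)$ is uniformly arithmetical in $(y,r)$ and $\J$ is $\Sigma^1_1(r)$.

By recursion on $\alpha$, let $\rk_y(s)\geq\alpha$ mean that $s\in T(y)$ and that for each $\beta<\alpha$ there is $i$ with $\rk_y(s\cat i)\geq\beta$. If $\rk_y(\emptyset)\geq\alpha$ fails for some $\alpha$, then $y$ is positive. The least such $\alpha$ is at most the order type of the Kleene--Brouwer order of $T(y)$.

For a linear order $H$, let $\wf(H)$ be its largest well-ordered initial segment.

\begin{fact}[Harrison \cite{Harrison}]\label{fact:harrison}
For each real $v$ there is a linear order $H_v$ on $\omega$, uniformly recursive in $v$, that is not a well-order but has no $\Delta^1_1(v)$ descending sequence. The set $\wf(H_v)$ is not $\Sigma^1_1(v)$.
\end{fact}

One can use the Kleene--Brouwer order of a tree projecting to the set of reals that are not $\Delta^1_1(v)$. The last assertion is the form of the boundedness theorem that we will use. It holds because $\wf(H_v)$ is $\Pi^1_1(v)$, and if it were $\Delta^1_1(v)$ then its complement would contain a $\Delta^1_1(v)$ descending sequence.

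\begin{fact}[see {\cite[Chapter 4]{Moschovakis}}]\label{fact:selection}\leavevmode
\begin{enumerate}[(a)]
\item Every $\Pi^1_1(v)$ relation on $\omega$ is uniformized by a $\Pi^1_1(v)$ partial function. A total function on $\omega$ with $\Pi^1_1(v)$ graph is $\Delta^1_1(v)$.
\item For every $\Pi^1_1(r)$ relation $P$ on reals there is a $\Sigma^1_1(r)$ relation $R$ with the following property. If $P(y,b)$ holds for some $b\in\Delta^1_1(y,r)$, then exactly one $b$ satisfies $R(y,b)$, and this $b$ satisfies $P(y,b)$.
\end{enumerate}
\end{fact}

\begin{fact}[Kechris \cite{Kechris}]\label{fact:meager}
Every meager $\Sigma^1_1(v)$ subset of $2^\omega$ is covered by a sequence of closed nowhere dense sets whose sequence of trees is $\Delta^1_1(v)$.
\end{fact}

\begin{definition}
A \emph{block sequence in $y$} is a sequence $b=\langle b_k : k\in\omega\rangle$ of nonempty finite subsets of $y$ with $\max b_k<\min b_{k+1}$. It is \emph{large} if every union of infinitely many $b_k$ is positive. We write $\bigcup b$ for $\bigcup_k b_k$.
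\end{definition}

The next lemma is a uniform version of Talagrand's theorem \cite{Talagrand}.

\begin{lemma}\label{lem:blocks}
There is an analytic set $R$ of pairs $(y,b)$, where $b$ is a block sequence in $y$, such that for each positive $y$ there is exactly one $b$ with $(y,b)\in R$, and this $b$ is large.
\end{lemma}

\begin{proof}
The relation ``$b$ is a large block sequence in $y$'' is $\Pi^1_1(r)$. By Fact~\ref{fact:selection}(b) it suffices to find such a $b$ in $\Delta^1_1(y,r)$ when $y$ is positive.

The set $\J\cap\mathcal P(y)$ is a proper analytic ideal on $y$ containing the finite subsets of $y$, so it is meager in $\mathcal P(y)$. Cover it by a $\Delta^1_1(y,r)$ sequence of closed nowhere dense sets $K_k\subseteq\mathcal P(y)$. Taking the first possible choice at each step, find $n_0<n_1<\dots$ and sets $u_k\subseteq b_k:=y\cap[n_k,n_{k+1})$ such that $b_k\neq\emptyset$ and no $u\subseteq y$ with $u\cap b_k=u_k$ belongs to $K_0\cup\dots\cup K_k$. A union of infinitely many $u_k$ lies in none of the $K_k$, so it is positive. Thus $b$ is large.
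\end{proof}

\section{Ranks of generic taggings}\label{sec:generic}

Fix a labelling $\ell$ and let $H=H_{(\ell,r)}$, with order $\prec$. For $a\in\wf(H)$ let $|a|$ be the order type of $\{c : c\prec a\}$. In this section ``arithmetical'' allows the parameters $\ell$ and $r$, and all definitions are uniform in $\ell$.

\begin{definition}
A \emph{tagging} is a partial function $p\colon 2^{<\omega}\to H$ such that $p(t')\prec p(t)$ whenever $t\subsetneq t'$ are in $\dom p$. We put $y(p)=\ell^{-1}[\dom p]$. The countable set of finite taggings is denoted $\mathbb T$.

For $p,q\in\mathbb T$ and finite $F\subseteq2^\omega$, we write $q\leq_F p$ if $p\subseteq q$ and no element of $\dom q\setminus\dom p$ is an initial segment of a member of $F$.
\end{definition}

The pairs $(p,F)$ can be viewed as forcing conditions. The tags are borrowed from Steel's forcing \cite{Steel}. The side conditions $F$, and the compactness argument that handles them, come from Kumabe--Slaman forcing \cite{SS}. We only need a small part of the forcing relation, which we define by hand.

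\begin{definition}
Let $Q\subseteq\mathbb T$. A finite set $F\subseteq2^\omega$ \emph{shields $p$ from $Q$} if there is no $q\in Q$ with $q\leq_F p$. Let $Q^\perp$ be the set of $p\in\mathbb T$ that some finite set shields from $Q$.
\end{definition}

Note that $Q\cap Q^\perp=\emptyset$. For each $k\geq 0$, the tuples in $(2^\omega)^k$ whose entries shield $p$ from $Q$ form an effectively closed set relative to $Q$. By compactness, $Q^\perp$ is arithmetical in $Q$. For $p\in Q^\perp$, take the least $k$ for which this closed set is nonempty, and let $F(Q,p)$ be the set of entries of its leftmost element, identifying $(2^\omega)^k$ with $2^\omega$ when $k>0$. The sets $F(Q,p)$ are uniformly arithmetical in $Q$.

\begin{definition}
Let $a\in H$. An \emph{$a$-hierarchy} is a family of sets $A_{s,c},B_{s,c}\subseteq\mathbb T$, for $s\in\omega^{<\omega}$ and $c\preceq a$, such that
$$B_{s,c}=\{p\in\mathbb T : y(p)\notin C_s\}\cup\bigcup_{d\prec c}A_{s,d}^\perp
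\qquad\text{and}\qquad
A_{s,c}=\bigcup_{i\in\omega}B_{s\cat i,c}^\perp .$$
Its \emph{exceptional set} is the union of all the sets $F(B_{s,c},p)$ with $p\in B_{s,c}^\perp$. This is a countable subset of $2^\omega$.
\end{definition}

Being an $a$-hierarchy is an arithmetical property. If $a\in\wf(H)$, then by recursion there is exactly one $a$-hierarchy, so it is $\Delta^1_1(\ell,r)$. For other $a$ there may be many, or none. An $a$-hierarchy restricts to a $c$-hierarchy for each $c\prec a$, and $B_{s,c}\subseteq B_{s,a}$.

To every $a$-hierarchy we attach a tagging as follows. List the sets $A_{s,c}$ and $B_{s,c}$ as $Q_0,Q_1,\dots$, using a fixed effective enumeration of their indices with $Q_0=B_{\emptyset,a}$. Start with $p_0=F_0=\emptyset$. If $F_n$ shields $p_n$ from $Q_n$, let $(p_{n+1},F_{n+1})=(p_n,F_n)$. Otherwise we say that $Q_n$ is \emph{met}. In this case let $p_{n+1}$ be the first $q\in Q_n$ with $q\leq_{F_n}p_n$, and define $F_{n+1}$ by the following rules.
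\begin{itemize}
\item If $Q_n=A_{s,c}$, take the least $i$ with $q\in B_{s\cat i,c}^\perp$ and let $F_{n+1}=F_n\cup F(B_{s\cat i,c},q)$.
\item If $Q_n=B_{s,c}$ and $y(q)\in C_s$, take the numerically least $d\prec c$ with $q\in A_{s,d}^\perp$ and let $F_{n+1}=F_n\cup F(A_{s,d},q)$.
\item If $Q_n=B_{s,c}$ and $y(q)\notin C_s$, let $F_{n+1}=F_n$.
\end{itemize}
We call $g=\bigcup_n p_n$ the \emph{generic tagging} of the hierarchy. It is uniformly arithmetical in the hierarchy.

Say that $Q$ is \emph{avoided} if $F_n$ shields $p_n$ from $Q$ for some $n$. The same is then true for all larger $n$. In particular $p_n\in Q^\perp$ and $p_n\notin Q$ for all large $n$. Each $Q_n$ is met or avoided.

\begin{lemma}\label{lem:rank}
Let $a\in\wf(H)$, let $g$ be the generic tagging of the $a$-hierarchy and let $y=y(g)$. The following hold for all $s\in\omega^{<\omega}$ and $c\preceq a$.
\begin{enumerate}[(i)]
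\item If $B_{s,c}$ is avoided, then $\rk_y(s)\geq|c|$.
\item If $B_{s,c}$ is met, then $\rk_y(s)\geq|c|$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements by induction on $c$.

(i) For large $n$ we have $p_n\notin B_{s,c}$ and hence $y(p_n)\in C_s$. Thus $y\in C_s$. Let $d\prec c$. The set $A_{s,d}$ is not avoided, since otherwise $p_n\in A_{s,d}^\perp\subseteq B_{s,c}$ for large $n$. So it is met, and by construction some $B_{s\cat i,d}$ is avoided. By induction $\rk_y(s\cat i)\geq|d|$.

(ii) By construction, either $y(p_n)\notin C_s$ for some $n$, or $A_{s,d}$ is avoided for some $d\prec c$. In the first case $s\notin T(y)$. In the second case no $B_{s\cat i,d}$ is avoided, since otherwise $p_n\in B_{s\cat i,d}^\perp\subseteq A_{s,d}$ for large $n$. So all of these sets are met. By induction, $\rk_y(s\cat i)\geq|d|$ fails for every $i$.
\end{proof}

Thus a well-founded hierarchy with $B_{\emptyset,a}\neq\emptyset$ bounds the rank of its generic set. The next lemma will be used when no such bound exists.

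\begin{lemma}\label{lem:cover}
Suppose that $a\notin\wf(H)$ and that we are given an $a$-hierarchy with $B_{\emptyset,a}=\emptyset$. Then $\ell_x\in\J$ for every $x$ outside its exceptional set.
\end{lemma}

\begin{proof}
Fix such an $x$ and a sequence $a=a_0\succ a_1\succ\cdots$. Call $(s,p)$ a \emph{position} if $p\in B_{s,a_{|s|}}^\perp$ and $p(x\res j)=a_j$ whenever $x\res j\in\dom p$. Since $B_{\emptyset,a}=\emptyset$, the pair $(\emptyset,\emptyset)$ is a position.

Let $(s,p)$ be a position and $F=F(B_{s,a_{|s|}},p)$. As $x\notin F$, there is a least $m$ that exceeds the length of every node in $\dom p$ and is such that no member of $F$ extends $x\res m$. We call it the \emph{threshold} of $(s,p)$.

Suppose that $m$ is at least the threshold and $m'>m$. Put
$$q=p\cup\{(x\res j,a_j) : m\leq j<m'\}.$$
This is a tagging, because the only nodes of $\dom p$ comparable with a new node are shorter initial segments of $x$. Moreover $q\leq_F p$, so $q\notin B_{s,a_{|s|}}$. This gives
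$$y(q)\in C_s\qquad\text{and}\qquad q\notin A_{s,a_{|s|+1}}^\perp .$$
In particular $\{x\}$ does not shield $q$ from $A_{s,a_{|s|+1}}$. So there are $p'\leq_{\{x\}}q$ and $i$ with $p'\in B_{s\cat i,a_{|s|+1}}^\perp$. Then $(s\cat i,p')$ is a position. We say that it arises from $(s,p)$ by \emph{absorbing} $[m,m')$.

Now we build two sequences of positions, both starting from $(\emptyset,\emptyset)$, together with numbers $0=m_0<m_1<\cdots$. The two sequences move alternately. At step $k$, the sequence that is to move has threshold at most $m_k$. Choose $m_{k+1}>m_k$ at least as large as the current threshold of the other sequence, and let the moving sequence absorb $[m_k,m_{k+1})$.

Along either sequence the first coordinates converge to some $w\in\omega^\omega$. The taggings $q$ used along it increase, and the $n$-th of them satisfies $y(q)\in C_{w\res n}$. So the union of the sets $y(q)$ belongs to every $C_{w\res n}$, and hence to $\J$. The two unions together cover $\ell_x$.
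\end{proof}

\section{An analytic choice of safe sets}\label{sec:select}

For a tagging $g$ and $t\in2^{<\omega}$ let $y(g,t)=\{n\in y(g) : t\subsetneq\ell(n)\}$.

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Put $(\ell,y)\in S$ iff $\ell$ is a labelling and one of the following holds, in the notation of Section~\ref{sec:generic}.
\begin{enumerate}[(A)]
\item $y=\dom\ell$, and for some $a\notin\wf(H)$ there is an $a$-hierarchy such that $B_{\emptyset,a}=\emptyset$ and $\ell_x\in\J$ for every $x$ in its exceptional set.
\item There are $a\in H$, an $a$-hierarchy with generic tagging $g$, and $t\in\dom g\cup\{\emptyset\}$ such that
\begin{enumerate}[(i)]
\item $B_{\emptyset,a}\neq\emptyset$, and $B_{\emptyset,c}=\emptyset$ for all $c\prec a$,
\item $\{c : c\prec a\}$ embeds into the Kleene--Brouwer order of $T(y(g))$,
\item $y=y(g,t)$, and $y(g,t')\in\J$ for every $t'\in\dom g$ with $t\subsetneq t'$.
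\end{enumerate}
\end{enumerate}
Membership in $\J$ and the statement $a\notin\wf(H)$ are analytic, and they occur positively. The exceptional set comes with an arithmetical enumeration. All other quantifiers over reals are existential. So $S$ is analytic.

\medskip
(1) In case (A), $y$ is safe by Lemma~\ref{lem:cover}. In case (B), suppose that $y\cap\ell_x\neq\emptyset$ and let $n$ be its element with the shortest label. Then $\ell(n)\in\dom g$ and $t\subsetneq\ell(n)$. Thus $y\cap\ell_x\subseteq\{n\}\cup y(g,\ell(n))\in\J$ by (iii).

\medskip
(2) We may assume that $y\neq y'$ are both positive. They cannot both satisfy (A), so say that $y$ satisfies (B), as witnessed by $a$, $g$ and $t$. Since $y(g)$ is positive, (ii) implies that $a\in\wf(H)$. By (i) and the uniqueness of well-founded hierarchies, $a$ and $g$ are determined by $\ell$.

It also follows that (A) fails for $\ell$. Indeed, if $a'\notin\wf(H)$, then any $a'$-hierarchy restricts to the $a$-hierarchy, so $B_{\emptyset,a'}\supseteq B_{\emptyset,a}\neq\emptyset$.

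Hence $y'$ satisfies (B) with the same $g$ and some $t'\neq t$. If $t\subsetneq t'$, then $t'\in\dom g$ and (iii) gives $y'\in\J$, a contradiction. The case $t'\subsetneq t$ is symmetric. So $t$ and $t'$ are incomparable and $y\cap y'=\emptyset$.

\medskip
(3) Let $\dom\ell$ be positive and safe. Suppose first that for every $a\in\wf(H)$ the $a$-hierarchy has $B_{\emptyset,a}=\emptyset$. The set of all $a\in H$ for which there is an $a$-hierarchy with $B_{\emptyset,a}=\emptyset$ is $\Sigma^1_1(\ell,r)$ and includes $\wf(H)$. By Fact~\ref{fact:harrison} it has an element outside $\wf(H)$. Since all the sets $\ell_x$ are in $\J$, (A) holds and $\dom\ell\in S_\ell$.

Otherwise let $a\in\wf(H)$ be least with $B_{\emptyset,a}\neq\emptyset$, and let $g$ be the generic tagging of the $a$-hierarchy. Then (i) holds and $g$ is $\Delta^1_1(\ell,r)$. The set $Q_0=B_{\emptyset,a}$ is met, while the empty sets $B_{\emptyset,c}$ for $c\prec a$ are avoided. By Lemma~\ref{lem:rank}, $|a|$ is the least $\alpha$ for which $\rk_{y(g)}(\emptyset)\geq\alpha$ fails. So $y(g)$ is positive and (ii) holds.

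It remains to find $t$ as in (iii) with $y(g,t)$ positive. Suppose that there is none. Then each $t\in\dom g\cup\{\emptyset\}$ with $y(g,t)\notin\J$ has a proper extension $t'\in\dom g$ with $y(g,t')\notin\J$. This relation between $t$ and $t'$ is $\Pi^1_1(\ell,r)$. Also $y(g,\emptyset)$ is positive, since it omits at most one point of $y(g)$. Iterating a uniformizing function from Fact~\ref{fact:selection}(a), we get a $\Delta^1_1(\ell,r)$ sequence $t_0\subsetneq t_1\subsetneq\cdots$ in $\dom g$. But then $g(t_0)\succ g(t_1)\succ\cdots$ is a $\Delta^1_1(\ell,r)$ descending sequence in $H$, which is impossible.
\end{proof}

\section{Closed $\J$-med families}\label{sec:closed}

The frame of the construction is that of \cite{HS}. As in \cite{Schrittesser}, a member of the family stops copying once its index is seen to be incorrect. Our witnesses are not unique, so each witness is also recorded in the choice of blocks on which the copying takes place.

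\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be the space of triples $z=(f,b,w)$ with $f,w\in\omega^\omega$ and $b\in([\omega]^{<\omega})^\omega$. We regard $z$ as a sequence over the countable alphabet $\Omega=\omega\times[\omega]^{<\omega}\times\omega$. Fix bijections $\kappa_n\colon\Omega^{n+1}\to\omega$ and put
$$z^*(n)=\kappa_n(z\res(n+1)).$$
If $z\neq z'$, then $[z^*=z'^*]$ is finite.

By Lemma~\ref{lem:blocks} there is a large block sequence $\langle I_k : k\in\omega\rangle$ in $\omega$. Fix an injection $j\colon\omega^{<\omega}\to\omega$ with $j(s)\geq|s|$. For $f\in\omega^\omega$ let
$$D(f)=\bigcup_{k\in\omega}I_{2j(f\res k)},\qquad\text{and let}\qquad N=\bigcup_{k\in\omega}I_{2k+1}.$$
The sets $D(f)$ are positive, pairwise almost disjoint, and disjoint from $N$.

Identify $\Omega$ with $\omega$ and define $\iota(k_0,\dots,k_n)=0^{k_0}1\cdots0^{k_n}1\in2^{<\omega}$. For $n\in D(f)$ let $\ell^f(n)=\iota(\kappa_n^{-1}(f(n)))$. This string has exactly $n+1$ ones, so $\ell^f$ is a labelling. The map $f\mapsto\ell^f$ is Borel. If $x\in2^\omega$ has finitely many ones, then $\ell^f_x$ is finite. The other $x$ correspond under $\iota$ to the elements $z$ of $Z$, and for them
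$$\ell^f_x=D(f)\cap[f=z^*].$$

Take $S$ from Theorem~\ref{thm:select} and $R$ from Lemma~\ref{lem:blocks}, and consider the analytic set
$$P=\{(f,b) : \exists y\,((\ell^f,y)\in S\wedge(y,b)\in R)\}.$$

\begin{claim}\leavevmode
\begin{enumerate}[(a)]
\item If $(f,b)\in P$, then $b$ is a block sequence in $D(f)$, and $(\bigcup b)\cap[f=z^*]\in\J$ for all $z\in Z$.
\item If $(f,b),(f',b')\in P$ are distinct, then $(\bigcup b)\cap(\bigcup b')\in\J$.
\item If $D(f)\cap[f=z^*]\in\J$ for all $z\in Z$, then $(f,b)\in P$ for some large $b$.
\end{enumerate}
\end{claim}

\begin{proof}
Items (a) and (c) follow from (1) and (3) of Theorem~\ref{thm:select} and the choice of $R$. For (b), let $y$ and $y'$ witness membership in $P$. If $f\neq f'$, then $D(f)\cap D(f')$ is finite. If $f=f'$ and $y\neq y'$, then $y\cap y'\in\J$ by (2). If $f=f'$ and $y=y'$, then $b\neq b'$, so $y\in\J$ by the choice of $R$.
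\end{proof}

Choose a closed set $K\subseteq Z$ whose projection to the first two coordinates is $P$. Let $U$ be the tree of finite initial segments of members of $K$. For an arbitrary $z=(f,b,w)\in Z$ define
$$u_z=\bigcup\{b_i : i=j(w\res k)\text{ for some }k,\text{ and }z\res(i+1)\in U\}$$
and
$$e_z(n)=\begin{cases}f(n)&\text{if }n\in u_z,\\ z^*(n)&\text{otherwise.}\end{cases}$$
If $z\notin K$, then $u_z$ is finite. If $z\in K$, then $u_z=\bigcup_k b_{j(w\res k)}\subseteq D(f)$. We show that $\E=\{e_z : z\in Z\}$ is as required.

\medskip
\emph{$\E$ is closed.} If $z\res(i+1)\in U$, then by (a) we have $\min b_i\geq i$ and $b_i\cap N=\emptyset$. Since $j(w\res k)\geq k$, the value $e_z(n)$ depends only on $z\res(n+1)$. So $z\mapsto e_z$ is continuous. Also $e_z$ agrees with $z^*$ on $N$. Suppose that $e_{z_m}\to e$. For each $n\in N$ the sequence $\langle z_m\res(n+1) : m\in\omega\rangle$ is then eventually constant. As $N$ is infinite, the $z_m$ converge to some $z$, and $e=e_z$.

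\medskip
\emph{$\E$ is $\J$-eventually different.} Let $z=(f,b,w)$ and $z'=(f',b',w')$ be distinct. Then $[e_z=e_{z'}]$ is covered by the four sets
$$[z^*=z'^*],\qquad u_z\cap[f=z'^*],\qquad u_{z'}\cap[f'=z^*],\qquad u_z\cap u_{z'}.$$
The first is finite. The second is finite if $z\notin K$, and it is in $\J$ by (a) if $z\in K$. The third is symmetric. For the fourth we may assume that $z,z'\in K$. If $(f,b)\neq(f',b')$, it is in $\J$ by (b). Otherwise $w\neq w'$, so $u_z$ and $u_{z'}$ share only finitely many blocks of $b$.

\medskip
\emph{$\E$ is maximal.} Let $f\in\omega^\omega$. Suppose first that $X=D(f)\cap[f=z^*]$ is positive for some $z=(f',b,w)$. If $f'=f$, then $e_z$ agrees with $f$ on all of $X$. If $f'\neq f$, then $u_z\cap D(f)$ is finite, so $e_z$ agrees with $f$ on all but finitely many points of $X$.

If there is no such $z$, then (c) gives $z=(f,b,w)\in K$ with $b$ large. Then $u_z$ is positive and $e_z$ agrees with $f$ on $u_z$.
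\end{proof}

\section{There are no analytic med families modulo a Ramsey ultrafilter}\label{sec:ramsey}

The argument below is modelled on Raghavan's proof that there are no analytic van Douwen families \cite{Raghavan} and on T\"ornquist's pruning of trees \cite{Tornquist}. We use the following property of a Ramsey ultrafilter $\U$ (see \cite{Grigorieff}). If a set $D_\sigma\in\U$ is given for each $\sigma\in\omega^{<\omega}$, then there is $\{n_0<n_1<\cdots\}\in\U$ with $n_k\in D_{\langle n_0,\dots,n_{k-1}\rangle}$ for all $k$.

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $\J$ be dual to $\U$, and suppose that $\psi\colon\omega^\omega\to\omega^\omega$ is continuous and its range $\E$ is $\J$-med. For $X\subseteq\omega^\omega$ let $G(X)\subseteq\omega\times\omega$ be the union of the graphs of the functions $\psi(w)$, $w\in X$. Let $\mathcal W$ be the Fubini product $\U\otimes\U$. This ultrafilter contains no graph of a function, and each of its members projects to a member of $\U$.

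Let $X_0=\omega^\omega$. Obtain $X_{\alpha+1}$ from $X_\alpha$ by removing every basic open set $[s]$ with $G(X_\alpha\cap[s])\notin\mathcal W$, and take intersections at limit stages. These closed sets stabilize at a countable stage, with final value $X$.

Suppose that $X=\emptyset$. Then there are sets $G_0\subseteq G_1\subseteq\cdots$ outside $\mathcal W$ such that the graph of each member of $\E$ is contained in one of them. For each $k$, the set of $n$ for which $G_k$ does not include $\{n\}\times\omega$ is in $\U$. Choose $f(n)$ so that $(n,f(n))\notin G_k$, for the largest $k\leq n$ for which this is possible, and let $f(n)=0$ if there is no such $k$. Then $[f=e]\in\J$ for all $e\in\E$, contradicting maximality.

So $X\neq\emptyset$, and $G(X\cap[s])\in\mathcal W$ whenever $[s]$ meets $X$. In particular $\psi$ is not constant on $X$. Choose $s_0,t_0$ such that $[s_0]$ and $[t_0]$ meet $X$ and have disjoint images under $\psi$.

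Whenever $[s]$ and $[t]$ meet $X$, the projection $D(s,t)$ of $G(X\cap[s])\cap G(X\cap[t])$ is in $\U$. For each $n\in D(s,t)$, continuity lets us fix proper extensions $s',t'$ of $s,t$ such that $[s']$ and $[t']$ meet $X$ and $\psi(w)(n)$ is constant for $w\in[s']\cup[t']$.

By the property of $\U$ stated above, there is $\{n_0<n_1<\cdots\}\in\U$ with $n_k\in D(s_k,t_k)$, where $s_{k+1},t_{k+1}$ are the extensions fixed for $s_k$, $t_k$ and $n_k$. Then $\psi(\bigcup_k s_k)$ and $\psi(\bigcup_k t_k)$ are distinct members of $\E$ that agree on a set in $\U$, a contradiction.
\end{proof}

\begin{quest}
Is there a coanalytic ideal $\J$ for which no $\J$-med family is analytic?
\end{quest}

\end{document}
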